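\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slq}{\mathfrak{sl}_4}
\newcommand{\glq}{\mathfrak{gl}_4}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
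\newcommand{\M}{\mathcal{M}}
\newcommand{\dt}{\mathrm{det}}
\allowdisplaybreaks

\title[Verma modules of arbitrary rank over $CK_6$]{Homology of the complexes of Verma modules of arbitrary rank over $CK_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10, 17B65, 17B70}
\keywords{conformal superalgebras, generalized Verma modules, singular vectors, Capelli identities}

\begin{document}
\begin{abstract}
We study the generalized Verma modules over $\mathcal A(CK_6)\cong E(1,6)$ induced from arbitrary irreducible $\glq$-modules. We arrange all the degenerate ones in complexes, compute the homology, classify the morphisms and realize every irreducible quotient. Finite-dimensional inducing modules give the three quadrants of the complexes of Boyallian, Kac and Liberati. In general, homology occurs for two one-parameter families of central characters and for three further ones, and its length is unbounded.
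\end{abstract}
\maketitle

\section{Introduction}
The conformal superalgebra $CK_6$ of \cite{new6} is the exceptional member of the list of finite simple conformal superalgebras \cite{FK}. Its finite irreducible modules were classified by Boyallian, Kac and Liberati \cite{BKL} (see also \cite{bound}) and by Mart\'inez and Zelmanov \cite{MZ}. The approach of \cite{BKL} goes through the annihilation superalgebra $\g=\mathcal A(CK_6)\cong E(1,6)$, for which $\g_0\cong\glq$, and through the Verma modules $M(F)=U(\g)\otimes_{U(\g_{\geq0})}F$, where $F$ is an irreducible $\g_0$-module. For finite-dimensional $F$ the degenerate, i.e.\ reducible, modules $M(F)$ lie in three quadrants \textbf{A}, \textbf{B}, \textbf{C}, and the morphisms between them form complexes. Similar pictures are known for $E(3,6)$, $E(3,8)$, $E(5,10)$, $E(4,4)$ and $K'_4$ \cite{KR,E38,E510,E44,K4}. Bagnoli \cite{Bag} proved that in quadrants \textbf{A} and \textbf{C} the homology vanishes outside two points, where it is one-dimensional, and raised the question for quadrant \textbf{B}.

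In this work we remove the finiteness assumption: $F$ is any irreducible $\glq$-module, and it need not have a weight decomposition. We show that every degenerate $M(F)$ lies in a canonical complex
\[
\cdots\longrightarrow M(F^+)\longrightarrow M(F)\longrightarrow M(F^-)\longrightarrow\cdots
\]
with irreducible inducing modules and maps of degree $1$, $3$ or $5$, whose images are irreducible (Theorem \ref{complexes}). The central character of such an $F$ has the form $\{a,b,1,0\}$ with $a,b\in\C$. Our main result, Theorem \ref{main}, describes the homology $H(F)$ at $M(F)$.

If $a,b\notin\{0,1\}$, then $H(F)=0$, except at the two points found in \cite{Bag} and for $\{a,b\}=\{-1,-2\}$, where $H(F)$ is the trivial module $H_1(\slq,F)$. This case contains all the finite Verma modules, quadrant \textbf{B} included. If $a$ or $b$ belongs to $\{0,1\}$, then $\g$ can act nontrivially on the homology, which is governed by the $\glq$-modules
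\[
W_+(F)=\{v\in\Coker B\mid Jv=0\},\qquad W_-(F)=\Ker A/J\Ker A .
\]
Here $B$ and $A$ are explicit endomorphisms of $\C^4\otimes F$ and $\bigwedge^3\C^4\otimes F$, and $J$ is the ideal of $U(\glq)$ generated by the quadratic Capelli minors. These two modules determine $H(F)$ up to isomorphism when $a-b\neq\pm1$. For the three remaining central characters they determine $H(F)$ up to trivial subquotients. There we also compute the invariants and the coinvariants of $H(F)$, which decides exactness, but we do not solve the resulting extension problem.

Every central character allowed by these statements does carry homology, and the length of $M(F)$ is unbounded (Proposition \ref{sharp}). The computation also gives all the morphisms between the modules $M(F)$. Besides the maps above there is exactly one more family, of degree $2$, which has no finite counterpart (Theorem \ref{morphisms}).

We invert the generator of $\g_{-2}$ and split off the resulting Clifford algebra. This is the idea of factoring out free fermions \cite{GS}. It was used by Serganova \cite{Ser} for finite-dimensional modules over the central extension of the periplectic superalgebra, which is a subalgebra of $\g$ (see also \cite[Section 3]{E44}). The main new step is the identity of Lemma \ref{key}, which determines all the submodules after this reduction. We write morphisms by means of differential operators, as in \cite{KR,Bag}, and we make sense of these operators for arbitrary $F$ through classical invariant theory in the form of \cite{Howe}. The proofs do not use the classification of singular vectors of \cite{BKL} or the homology computation of \cite{Bag}.

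Section 2 collects what we need about $\glq$-modules, and Section 3 describes $\g$ and its Verma modules. In Section 4 we carry out the reduction. The complexes are constructed in Section 5, and their homology is computed in Section 6.

\section{Preliminaries on $\glq$-modules}
Let $V=\C^4$, with basis $x_1,\dots,x_4$ and dual basis $x_1^*,\dots,x_4^*$, and let $\dt$ be the $\glq$-module $\bigwedge^4V$. We write $\epsilon_{ijkl}$ for the alternating symbol, $E_{ij}$ for the standard basis of $\glq$, and
\[
z=\sum_iE_{ii},\qquad E'_{ij}=E_{ij}+\delta_{ij},\qquad E''_{ij}=E_{ij}+2\delta_{ij}.
\]
By Dixmier's form of Schur's lemma, an irreducible $\glq$-module has only scalar endomorphisms, hence it has a central character. We record central characters as multisets, the highest weight $\lambda$ corresponding to $\{\lambda_1+3,\lambda_2+2,\lambda_3+1,\lambda_4\}$.

\begin{defi}
The \emph{Capelli minors} of size two and three are
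\begin{align*}
\Delta^{ij}_{kl}&=E_{ik}E'_{jl}-E_{il}E'_{jk}=E'_{ik}E_{jl}-E'_{jk}E_{il},\\
\Delta^{i_1i_2i_3}_{k_1k_2k_3}&=\sum_{\tau\in S_3}\sgn(\tau)E_{i_1k_{\tau1}}E'_{i_2k_{\tau2}}E''_{i_3k_{\tau3}}
=\sum_{\tau\in S_3}\sgn(\tau)E''_{i_{\tau1}k_1}E'_{i_{\tau2}k_2}E_{i_{\tau3}k_3}.
\end{align*}
Let $\Gamma^{ij}_{kl}$ be the image of $\Delta^{ij}_{kl}$ under the automorphism $E_{ij}\mapsto E'_{ij}$ of $U(\glq)$. We denote by $J$, $J'$ and $J_3$ the ideals generated by the $\Delta^{ij}_{kl}$, by the $\Gamma^{ij}_{kl}$ and by the minors of size three. We denote by $\PP$ the set of isomorphism classes of irreducible modules annihilated by $J_3$.
\end{defi}

The minors are skew-symmetric in the upper and in the lower indices, and those of a given size span an $\ad$-stable subspace; see \cite[Chapter 1]{Molev} for these facts and for the equality of the two expansions. Expanding a minor of size three gives $J_3\subset J\cap J'$. Moreover $J'F=0$ if and only if $J(F\otimes\dt)=0$.

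For $r=1,2$ let $\D(r)$ be the Weyl algebra in the variables $y_{i\alpha}$, $1\le i\le4$, $1\le\alpha\le r$. We map $U(\glq)$ to it by $E_{ij}\mapsto\sum_\alpha y_{i\alpha}\partial_{j\alpha}$. The algebra of invariants $\R(r)=\D(r)^{SL_r}$ is $\Z$-graded, $\R(r)_k$ being the eigenspace of $\ad z$ with eigenvalue $rk$. For $r=1$ we write $\D=\R(1)$, $y_i$, $\partial_i$. For $r=2$ we set
\[
q_{ij}=y_{i1}y_{j2}-y_{j1}y_{i2},\qquad p_{ij}=\partial_{i1}\partial_{j2}-\partial_{j1}\partial_{i2}.
\]

\begin{prop}[\cite{Weyl,Howe}]\label{capelli}
\leavevmode
\begin{enumerate}
\item $\D_0\cong U(\glq)/J$ and $\R(2)_0\cong U(\glq)/J_3$.
\item For $k\geq1$, $\R(r)_{\pm k}=(\R(r)_{\pm1})^k$. Both as a left and as a right $\R(r)_0$-module, $\R(r)_1$ is generated by the $y_i$ if $r=1$ and by the $q_{ij}$ if $r=2$. Likewise $\R(r)_{-1}$ is generated by the $\partial_i$ or by the $p_{ij}$.
\item In $\R(2)$ we have $\Delta^{ij}_{kl}=q_{ij}p_{kl}$ and $\Gamma^{ij}_{kl}=p_{kl}q_{ij}$.
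\end{enumerate}
\end{prop}

Parts (1) and (2) are the Capelli identity combined with the fundamental theorems of invariant theory, applied to the associated graded algebras. The first formula in (3) is again the Capelli identity, and the second is its image under $y\mapsto-\partial$, $\partial\mapsto y$.

Let $\R=\R(r)$ and let $F$ be an irreducible $\R_0$-module. Dividing $\R\otimes_{\R_0}F$ by its largest graded submodule with zero component of degree $0$, we get the unique graded simple $\R$-module $N$ with $N_0=F$. For $0\neq v\in N_k$ we have $\R_{l-k}v=N_l$. Thus each $N_k$ is zero or irreducible, and each nonzero $N_k$ determines $N$ up to a shift. We write $N_k=F[k]$ if $r=2$ and $F\in\PP$, and $N_k=F\langle k\rangle$ if $r=1$ and $JF=0$.

\begin{lem}\label{shifts}
Let $F\in\PP$.
\begin{enumerate}
\item If $F[k]$ and $F[k+1]$ are nonzero, then $F[k+1]=\sum q_{ij}F[k]$ and $F[k]=\sum p_{ij}F[k+1]$. Moreover the $q_{ij}$ have no common kernel on $F[k]$, and the $p_{ij}$ have none on $F[k+1]$. If $JF=0$, the same holds for $F\langle k\rangle$, $y_i$ and $\partial_i$.
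\item $F[-1]=0$ if and only if $JF=0$, and $F[1]=0$ if and only if $J'F=0$.
\item Let $JF=0$. Then $F\langle-1\rangle=0$ exactly for $F=\C$, and $F\langle-2\rangle=0$ exactly for $F=\C,V$. Similarly $F\langle1\rangle=0$ exactly for $F=\dt^{-1}$, and $F\langle2\rangle=0$ exactly for $F=\dt^{-1},V^*\otimes\dt^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $\R_{l-k}v=N_l$ and Proposition \ref{capelli}(2). Part (2) follows from (1) and Proposition \ref{capelli}(3). Part (3) follows in the same way from $y_i\partial_j=E_{ij}$ and $\partial_jy_i=E'_{ij}$, since the graded simple modules containing $\C$ and $\dt^{-1}$ are $\D/\sum\D\partial_i$ and $\D/\sum\D y_i$.
\end{proof}

Let $S=S_+\oplus S_-$, where $S_+=V$ and $S_-=V^*\otimes\dt$. For a $\glq$-module $F$ we write the elements of $S_+\otimes F$ as $v=\sum x_l\otimes v_l$ and those of $S_-\otimes F$ as $v=\sum x^*_l\otimes v_l$. We define $\glq$-endomorphisms $B$ of $S_+\otimes F$ and $A$ of $S_-\otimes F$ by
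\[
B(x_i\otimes f)=\sum_kx_k\otimes E''_{ik}f,\qquad A(x_l^*\otimes f)=\sum_ix_i^*\otimes E_{il}f,
\]
and we set
\[
W_+(F)=\{v\in\Coker B\mid Jv=0\},\qquad W_-(F)=\Ker A/J\Ker A .
\]
We shall also use the central element
\[
\Omega=\sum_{i<j}\Delta^{ij}_{ij}=\tfrac12\Big(z^2+3z-\sum_{i,j}E_{ij}E_{ji}\Big)\in J .
\]

\begin{lem}\label{parameters}
The central character of $F\in\PP$ has the form $\{a,b,1,0\}$. We call $a,b$ the \emph{parameters} of $F$. They have the following properties.
\begin{enumerate}
\item On $F$ we have $z=a+b-5$ and $\Omega=(a-2)(b-2)$. If $JF=0$ then $2\in\{a,b\}$, and if $J'F=0$ then $-1\in\{a,b\}$.
\item $B(B-a+1)(B-b+1)=0$.
\item $\Omega$ acts as $(a-1)(b-1)-B$ on $S_+\otimes F$ and as $ab+A$ on $S_-\otimes F$. Hence $W_+(F)=0$ unless $1\in\{a,b\}$, and $W_-(F)=0$ unless $0\in\{a,b\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra $\R(2)_0$ acts faithfully on $\C[y_{i\alpha}]$, which is a sum of finite-dimensional modules of highest weights $(\lambda_1,\lambda_2,0,0)$. So $J_3$ contains the two central elements whose values on a central character $\{l_1,\dots,l_4\}$ are $\prod l_i$ and $\prod(l_i-1)$. This proves the first claim. The formulas in (1) follow by evaluation on the weight $(a-3,b-2,0,0)$, and $JF=0$ forces $\Omega=0$. If $J'F=0$, then $F\otimes\dt\in\PP$, so $0\in\{a+1,b+1,2,1\}$.

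Since $a+b$ and $ab$ are polynomials in $z$ and $\Omega$, (2) is an identity in $\End(V)\otimes\R(2)_0$, and it can be checked on $\C[y_{i\alpha}]$. There $B$ acts as $\lambda_i-i+3$ on the component of highest weight $\lambda+\varepsilon_i$, and only $i\le3$ occurs. For (3), the cross terms of $\sum E_{ij}E_{ji}$ on $S_+\otimes F$ and $S_-\otimes F$ are $2(B-2)$ and $2(1\otimes z-A)$, and its values on $S_+$ and $S_-$ are $4$ and $6$. Substitution gives the two formulas.
\end{proof}

\section{The annihilation superalgebra of $CK_6$}
We use the following facts about $\g=\mathcal A(CK_6)=\bigoplus_{j\geq-2}\g_j$; see \cite{CK99,BKL} and \cite[Section 3]{Bag}. It is a graded subalgebra of the contact superalgebra $K(1,6)_+$ with the same non-positive part, namely
\[
\g_0=\glq,\qquad \g_{-1}={\textstyle\bigwedge^2}V,\qquad \g_{-2}=\C\theta\cong\dt,\qquad [w_{ij},w_{kl}]=\epsilon_{ijkl}\theta,
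\]
where $w_{ij}=x_i\wedge x_j$. The grading element is $t=-z/2$, and $\theta=-4\Theta$ in the notation of \cite{Bag}. The $\slq$-module $\g_1$ is $\bigwedge^2V\oplus\Sym^2V$, and it generates $\g_{>0}$. We have $[\theta,\g_j]=\g_{j-2}$ for $j\geq0$. Finally $\g$ contains the graded subalgebra $\mathfrak{osp}(6|2)$, spanned by $\g_{\le0}$ and by the contact Hamiltonians $t\xi_i$ and $t^2$.

\begin{lem}\label{g1}
The space $\g_1$ has a basis $X_{ij}$, $1\le i,j\le4$, with
\[
[X_{ij},w_{kl}]=\sum_m\epsilon_{jklm}E_{im},\qquad[X_{ij},\theta]=-w_{ij}.
\]
\end{lem}
\begin{proof}
These formulas define derivations $\g_{<0}\to\g_{\le0}$ of degree one. Indeed
\begin{align*}
[[X_{ij},w_{kl}],w_{mn}]+[[X_{ij},w_{mn}],w_{kl}]
&=x_i\wedge(\epsilon_{jklm}x_n-\epsilon_{jkln}x_m+\epsilon_{jkmn}x_l-\epsilon_{jlmn}x_k)\\
&=-\epsilon_{klmn}w_{ij}
\end{align*}
because $\bigwedge^5V=0$, and $[[X_{ij},\theta],w_{kl}]+[\theta,[X_{ij},w_{kl}]]=-(\epsilon_{ijkl}+\epsilon_{jkli})\theta=0$. The contact superalgebra is the full prolongation of its non-positive part. So the $X_{ij}$ span a copy of $V\otimes V$ in its component of degree one, which is $\bigwedge^2V\oplus\Sym^2V\oplus\Sym^2V^*$. The only such copy is $\g_1$.
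\end{proof}

Let $\M$ be the category of $\g$-modules on which $z$ is diagonalizable with eigenvalues in $s+2\Z_{\geq0}$, for some $s\in\C$ depending on the module. Morphisms are $U(\g)$-linear maps, with no condition on parity. A module, of any dimension, is \emph{trivial} if $\g$ acts on it by zero.

Put $\U=U(\g_{<0})=\bigoplus_{n\geq0}\U_n$, where $\deg w_{ij}=1$. It is free over $\C[\theta]$, and $\U_n/\theta\U_{n-2}=\bigwedge^n\g_{-1}$. If $F$ is a $\g_0$-module on which $z$ is a scalar, we let $\g_{>0}$ act on it by zero and form
\[
M(F)=U(\g)\otimes_{U(\g_{\geq0})}F=\bigoplus_{n\geq0}\U_n\otimes F\in\M .
\]
Its subquotients inherit this grading. A morphism $M(G)\to M(F)$ has \emph{degree} $n$ if it maps $G$ to $\U_n\otimes F$. If $F$ is irreducible, we call $M(F)$ a \emph{Verma module}, and a \emph{finite} one if $\dim F<\infty$. A Verma module has a unique maximal submodule $\Rad(F)$, with quotient $I(F)$, and it is \emph{degenerate} if $\Rad(F)\neq0$. It has a nonzero trivial quotient only if $F=\C$.

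\begin{rem}\label{quadrants}
The three quadrants of \cite{BKL,Bag} consist of the finite Verma modules with the following highest weights, where $n_i\in\Z_{\geq0}$:
\begin{gather*}
\mathbf A:\ (n_1+n_2,n_2,0,0),\qquad \mathbf B:\ (n_1-1,-1,-1,-1-n_3),\\
\mathbf C:\ (-2,-2,-2-n_2,-2-n_2-n_3).
\end{gather*}
\end{rem}

\begin{lem}\label{torsion}
The $\theta$-torsion of a module $M\in\M$ is the submodule of invariants $M^{\g}$.
\end{lem}
\begin{proof}
Let $\theta v=0$. We have $\g_jv=0$ for large $j$, and $\g_{j-2}=[\theta,\g_j]$ gives $\g v=0$ by descending induction. Suppose now that $v$ is an eigenvector of $z$ with $\theta^2v=0$ and $\theta v\neq0$. Then $\theta v$ is invariant, and $v$ is a nonzero invariant of $M/M^\g$. So $z$ has eigenvalue $0$ on both $v$ and $\theta v$, which contradicts $[z,\theta]=4\theta$.
\end{proof}

\section{Reduction by the spin module}
The quotient $Cl=\U/(\theta-1)$ is the Clifford algebra of a nondegenerate six-dimensional quadratic space, hence a matrix algebra of size $8$. Its simple right module is $S$, with the $\slq$-equivariant action
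\[
x_n\cdot w_{kl}=\sum_m\epsilon_{klnm}x_m^*,\qquad x_n^*\cdot w_{kl}=\delta_{nl}x_k-\delta_{nk}x_l .
\]
Since $\ad\theta$ is locally nilpotent on $U(\g)$, we can invert $\theta$. For $M\in\M$ we obtain a $\g$-module $\widehat M=M[\theta^{-1}]$, and we define
\[
K(M)=S\otimes_\U M=S\otimes_\U\widehat M .
\]
This is an $\slq$-module under the diagonal action. It is graded by $\C/4\Z$, the degree of $\sigma\otimes m$ being the sum of the eigenvalues of $z$ on $\sigma$ and on $m$.

Let $c_{ij}$ be the element of degree one of $\U[\theta^{-1}]$ that acts on $S$ by $x_n\cdot c_{ij}=x_n\cdot w_{ji}$ and $x_n^*\cdot c_{ij}=-2\delta_{nj}x_i$.

\begin{lem}
The element $R_{ij}=c_{ij}+\sum_mw_{jm}E_{im}-\theta X_{ij}$ anticommutes with $\g_{-1}$.
\end{lem}
\begin{proof}
By Lemma \ref{g1}, the claim is equivalent to $c_{ij}w_{kl}+w_{kl}c_{ij}=w_{jl}w_{ik}-w_{jk}w_{il}$. Both sides act on $S$ by
\begin{align*}
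x_n&\mapsto2\epsilon_{jkln}x_i+\epsilon_{jinl}x_k-\epsilon_{jink}x_l,\\
x_n^*&\mapsto\sum_m(\delta_{nl}\epsilon_{jikm}-\delta_{nk}\epsilon_{jilm}-2\delta_{nj}\epsilon_{iklm})x_m^*.\qedhere
\end{align*}
\end{proof}

Thus $T_{ij}(\sigma\otimes m)=\pm\sigma\otimes R_{ij}m$, for $\sigma\in S_\pm$, is a well-defined operator on $K(M)$, natural in $M$.

\begin{defi}
A \emph{reduced module} is a $\C/4\Z$-graded $\slq$-module endowed with operators $T_{ij}$ of degree $2$. Its subobjects are called \emph{stable subspaces}. If $W$ is a $\glq$-module on which $z$ is a scalar $\mu$, we denote by $[W]$ the reduced module $W$, placed in degree $\mu$, with $T_{ij}=0$. Note that $[W\otimes\dt]\cong[W]$.
\end{defi}

\begin{prop}\label{functor}
Let $M,M'\in\M$.
\begin{enumerate}
\item The functor $K$ is exact, and $K(M)=0$ if and only if $M$ is trivial. As $\slq$-modules, $M/(\theta-1)M\cong S^*\otimes K(M)$.
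\item Every stable subspace of $K(M)$ is $K(L)$ for some submodule $L\subset M$.
\item If $M$ has no nonzero trivial quotient and $M'$ has no nonzero trivial submodule, then $K$ maps $\Hom_\g(M,M')$ bijectively onto the space of morphisms of reduced modules $K(M)\to K(M')$.
\end{enumerate}
\end{prop}
\begin{proof}
Setting $\theta=1$ is an equivalence between $\C$-graded $\U[\theta^{-1}]$-modules, where $w_{ij}$ has weight $2$, and $\C/4\Z$-graded $Cl$-modules. The functor $S\otimes_{Cl}-$ is an equivalence between the latter and $\C/4\Z$-graded vector spaces, with inverse $S^*\otimes-$. Together with Lemma \ref{torsion}, this gives (1).

Now $\g$ is generated by $\g_{-1}$, $\g_0$ and the $X_{ij}$. So a graded $\U[\theta^{-1}]$-submodule of $\widehat M$ is a $\g$-submodule if and only if it is preserved by $\slq$ and the $R_{ij}$, that is, if and only if the corresponding subspace of $K(M)$ is stable. Its preimage in $M$ gives (2). In the same way, the morphisms $K(M)\to K(M')$ correspond to the morphisms $M\to\widehat{M'}$. Under the hypotheses of (3) we have $M'\subset\widehat{M'}$. The image of $M$ in $\widehat{M'}/M'$ is a torsion module in $\M$, so it is trivial, and therefore zero.
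\end{proof}

In particular, a module with no nonzero trivial submodule or quotient is determined by its reduced module, and $K$ takes nontrivial irreducible modules to simple reduced modules.

We have $K(M(F))=S\otimes F$. Since $X_{ij}$ kills $F$, the operators $T_{ij}$ are
\begin{equation}\label{T}
\begin{aligned}
T_{ij}(x_l\otimes f)&=\sum_{k,m}\epsilon_{jklm}\,x_m^*\otimes E'_{ik}f,\\
T_{ij}v&=B(x_i\otimes v_j)-x_j\otimes(Av)_i\qquad(v\in S_-\otimes F).
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{TB}
\begin{aligned}
T_{ij}B(x_r\otimes f)&=\sum_m\sum_{k<l}\epsilon_{jklm}\,x_m^*\otimes\Gamma^{ir}_{kl}f,\\
AT_{ij}(x_l\otimes f)&=\sum_r\sum_{m<k}\epsilon_{jklm}\,x_r^*\otimes\Delta^{ri}_{mk}f,\\
AT_{ij}B(x_r\otimes f)&=\sum_{n,k,l,m}\epsilon_{jklm}\,x_n^*\otimes E_{nm}E'_{ik}E''_{rl}f .
\end{aligned}
\end{equation}
As $z$ is a scalar on each of $S_\pm\otimes F$, a stable subspace has the form $K=K_+\oplus K_-$ with $\glq$-submodules $K_\pm\subset S_\pm\otimes F$. We write $\widetilde\Delta^{ij}_{kl}$ for the action of $\Delta^{ij}_{kl}$ on the $\glq$-module $S\otimes F$. We let $e_{ij}$ be the matrix units acting on $S_+$, and $e_{ij}^t$ their transposes acting on $S_-$.

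\begin{lem}\label{key}
Let $(k,l,m,n)$ be an even permutation of $(1,2,3,4)$, let $i,j$ be arbitrary, and put $Y=\delta_{jl}e_{ik}-\delta_{il}e_{jk}-\delta_{jk}e_{il}+\delta_{ik}e_{jl}$. Then
\[
T_{im}T_{jn}+T_{jn}T_{im}=
\begin{cases}
\widetilde\Delta^{ij}_{kl}+BY&\text{on }S_+\otimes F,\\
\widetilde\Delta^{ij}_{kl}-Y^tA&\text{on }S_-\otimes F.
\end{cases}
\]
\end{lem}
\begin{proof}
Formulas \eqref{T} are invariant under even permutations of the indices, so it is enough to treat $Z=T_{i3}T_{j4}+T_{j4}T_{i3}$. We omit the superscripts $ij$ and set
\[
D_{kl}=\Gamma_{kl}-\Delta_{kl}=\delta_{jl}E'_{ik}-\delta_{jk}E'_{il}+\delta_{ik}E'_{jl}-\delta_{il}E'_{jk}.
\]
In each of the next two formulas, the first equality comes from \eqref{T} and \eqref{TB}, and the second is checked for $l=1,2,3,4$:
\begin{align*}
Z(x_l\otimes f)&=\sum_{m<k}(\epsilon_{3klm}x_4-\epsilon_{4klm}x_3)\otimes\Delta_{mk}f+\sum_{k,n}\epsilon_{4kl3}\,x_n\otimes\Gamma_{nk}f\\
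&=x_l\otimes\Delta_{12}f+\sum_nx_n\otimes(\delta_{l1}D_{n2}-\delta_{l2}D_{n1})f,\\
Z(x_l^*\otimes f)&=x_2^*\otimes\Delta_{1l}f-x_1^*\otimes\Delta_{2l}f+\sum_m\sum_{k<n}(\delta_{l4}\epsilon_{3knm}-\delta_{l3}\epsilon_{4knm})x_m^*\otimes\Gamma_{kn}f\\
&=x_l^*\otimes\Gamma_{12}f-x_1^*\otimes D_{l2}f+x_2^*\otimes D_{l1}f .
\end{align*}
Inserting the expression of $D_{kl}$ we find, on $S_+\otimes F$ and on $S_-\otimes F$ respectively,
\begin{align*}
Z-BY&=1\otimes\Delta_{12}+e_{i1}\otimes E_{j2}-e_{j1}\otimes E_{i2}-e_{i2}\otimes E_{j1}+e_{j2}\otimes E_{i1},\\
Z+Y^tA&=1\otimes\Gamma_{12}-e^t_{i1}\otimes E''_{j2}+e^t_{j1}\otimes E''_{i2}+e^t_{i2}\otimes E''_{j1}-e^t_{j2}\otimes E''_{i1}.
\end{align*}
The right-hand sides are obtained from $E_{i1}E'_{j2}-E_{i2}E'_{j1}$ by replacing $E_{kl}$ with $1\otimes E_{kl}+e_{kl}\otimes1$ and with $1\otimes E'_{kl}-e^t_{kl}\otimes1$. So they are equal to $\widetilde\Delta^{ij}_{12}$.
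\end{proof}

We define two subspaces of $S\otimes F$:
\begin{align*}
K^{\min}(F)&=\Ima B\ \oplus\ \sum_{i,j}T_{ij}(\Ima B),\\
K^{\max}(F)&=\{v\in S_+\otimes F\mid AT_{ij}v=0\text{ for all }i,j\}\ \oplus\ \Ker A .
\end{align*}

\begin{prop}\label{stable}
Let $F$ be irreducible. If $F\notin\PP$, then $M(F)$ is irreducible. If $F\in\PP$, then $K^{\min}(F)\subset K^{\max}(F)$ are stable subspaces, and every nonzero proper stable subspace of $S\otimes F$ lies between them. The module $M(\dt^{-2})$ is irreducible.
\end{prop}
\begin{proof}
Let $K$ be a nonzero proper stable subspace. The matrices $Y$ of Lemma \ref{key} include $e_{kl}$ and $e_{kk}+e_{ll}$ for all $k\neq l$, so they span $\End(V)$. Hence
\[
BYK_+\subset K_+,\qquad Y^tAK_-\subset K_-\qquad\text{for all }Y\in\End(V).
\]
Observe also that the coordinates of the elements of a nonzero submodule of $S_\pm\otimes F$ span a nonzero submodule of $F$, that is, all of $F$. Therefore $K_+\neq0$ implies $K_+\supset\Ima B$.

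Suppose that $AK_-\neq0$. By the same observation $K_-=S_-\otimes F$. Since $A\neq0$ and $T_{ij}(x_l^*\otimes f)=-x_j\otimes E_{il}f$ for $j\neq l$, we get $K_+\neq0$, so $K_+\supset\Ima B$. Then \eqref{T} shows that $K_+$ contains all the vectors $x_j\otimes(Av)_i$, and $K=S\otimes F$, a contradiction. Thus $K_-\subset\Ker A$. If $K_-\neq0$, the vectors $T_{ij}v=B(x_i\otimes v_j)$, $v\in K_-$, span $\Ima B$. So $K_+\supset\Ima B$ in every case, and $K^{\min}(F)\subset K\subset K^{\max}(F)$.

By \eqref{TB}, the inclusion $K^{\min}(F)\subset K^{\max}(F)$ is equivalent to $J_3F=0$. When it holds, both subspaces are stable, because $T_{ij}(\Ker A)\subset\Ima B$. For $F=\dt^{-2}$ we have $A=-2$ and $T_{ij}x_l=x_l\cdot w_{ij}$, so $K^{\max}(F)=0$. We conclude that $S\otimes F$ is simple if $F\notin\PP$ or $F=\dt^{-2}$. A nonzero submodule $L$ of $M(F)$ is torsion-free, so in these cases $K(L)=S\otimes F$ and $M(F)/L$ is trivial. Since $F\neq\C$, this gives $L=M(F)$.
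\end{proof}

\section{The morphisms}
In this section we attach a morphism $\nabla:M(F)\to M(F^-)$ to every $F\in\PP\setminus\{\C\}$.

For $F\in\PP$ we define
\[
\nabla_1:M(F)\longrightarrow M(F[-1]),\qquad u\otimes f\longmapsto\sum_{k<l}uw_{kl}\otimes p_{kl}f .
\]
This is a morphism of $\g$-modules. Indeed its restriction to $F$ commutes with $\g_0$, and
\[
X_{ij}\nabla_1(1\otimes f)=\sum_m\sum_{k<l}\epsilon_{jklm}E_{im}p_{kl}f=0,
\]
because $\sum_m\sum_{k<l}\epsilon_{jklm}\partial_{m\alpha}p_{kl}$ is a determinant with two equal columns. On $S_+\otimes F$, and similarly on each $S_+\otimes F[k]$, the map $K(\nabla_1)$ is
\[
P(x_l\otimes f)=\sum_mx_m^*\otimes\tilde p_{lm}f,\qquad\text{where }\tilde p_{lm}=\sum_{k<n}\epsilon_{lmkn}p_{kn}.
\]
By Proposition \ref{capelli}(3), for $f\in F$ and $v\in S_+\otimes F$ the first two formulas in \eqref{TB} become
\begin{equation}\label{TP}
T_{ij}B(x_r\otimes f)=P(x_j\otimes q_{ir}f),\qquad AT_{ij}v=\sum_rx_r^*\otimes q_{ir}(Pv)_j .
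\end{equation}
Lemma \ref{shifts}(1) then gives
\begin{equation}\label{KP}
K^{\min}_-(F)=P(S_+\otimes F[1]),\qquad K^{\max}_+(F)=\Ker\big(P|_{S_+\otimes F}\big).
\end{equation}

The map $\nabla_1$ vanishes when $JF=0$. The next lemma supplies its replacement.

\begin{lem}\label{piiota}
Let $N$ be a graded $\D$-module with $z=\mu+k$ on $N_k$. The maps
\begin{align*}
\pi&:S\otimes N_1\to[N_0],&&\pi(x_l\otimes f)=0,\quad\pi(x_l^*\otimes f)=\partial_lf,\\
\iota&:[N_0]\to S\otimes(N_{-1}\otimes\dt^{-1}),&&\iota(g)=\sum_lx_l\otimes\partial_lg,
\end{align*}
are morphisms of reduced modules. If $N$ is graded simple, then $\pi$ is surjective when $N_1\neq0$, and $\iota$ is injective when $N_{-1}\neq0$.
\end{lem}
\begin{proof}
Both maps are $\slq$-equivariant and preserve degrees in $\C/4\Z$. The element $E'_{ik}$ acts as $\partial_ky_i$ on $N_1$ and as $y_i\partial_k$ on $N_{-1}\otimes\dt^{-1}$. Since $\sum_{k,m}\epsilon_{jklm}\partial_m\partial_k=0$ and $\sum_{k,l}\epsilon_{jklm}\partial_k\partial_l=0$, formula \eqref{T} gives $\pi T_{ij}=0$ and $T_{ij}\iota=0$. The last claim follows from Lemma \ref{shifts}(1).
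\end{proof}

If $M(N_1)$ has no nonzero trivial quotient, Proposition \ref{functor}(3) gives a unique morphism
\begin{equation}\label{nabla3}
\nabla_3:M(N_1)\longrightarrow M(N_{-1}\otimes\dt^{-1})\qquad\text{with }K(\nabla_3)=\iota\pi .
\end{equation}
Explicitly, $\nabla_3(u\otimes f)=\sum_{k,l}uu_{kl}\otimes\partial_k\partial_lf$, where $x_kx_l\mapsto u_{kl}$ is the $\slq$-map $\Sym^2V\to\U_3$ with $u_{11}=w_{12}w_{13}w_{14}$. Indeed $u_{11}$ sends $x_1^*$ to $x_1$ and kills the other basis vectors of $S$. In the same way, the composition
\[
S\otimes V\xrightarrow{\ \pi\ }[\C]\cong[\dt^{-1}]\xrightarrow{\ \iota\ }S\otimes(V^*\otimes\dt^{-2})
\]
comes from a morphism $\nabla_5:M(V)\to M(V^*\otimes\dt^{-2})$. The eigenvalues of $z$ show that $\nabla_n$ has degree $n$.

\begin{defi}
For $F\in\PP\setminus\{\C\}$ we define $F^-$ and $\nabla:M(F)\to M(F^-)$ by
\[
(F^-,\nabla)=
\begin{cases}
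(F[-1],\ \nabla_1)&\text{if }JF\neq0,\\
(F\langle-2\rangle\otimes\dt^{-1},\ \nabla_3)&\text{if }JF=0,\ F\neq V,\\
(V^*\otimes\dt^{-2},\ \nabla_5)&\text{if }F=V.
\end{cases}
\]
\end{defi}

By Lemma \ref{shifts}, the first case produces exactly once each module in $\PP$ that is not killed by $J'$. The other two produce exactly once each irreducible module killed by $J'$, apart from $\dt^{-2}$. So $F\mapsto F^-$ is a bijection $\PP\setminus\{\C\}\to\PP\setminus\{\dt^{-2}\}$. We denote its inverse by $F\mapsto F^+$. Both maps preserve finite-dimensionality.

\begin{thm}\label{complexes}
The degenerate Verma modules are the $M(F)$ with $F\in\PP\setminus\{\dt^{-2}\}$. Each of them has a smallest nonzero submodule $\Soc(F)$, namely the image of $\nabla:M(F^+)\to M(F)$, and $K(\Soc(F))=K^{\min}(F)$. For $F\in\PP\setminus\{\C\}$ the kernel of $\nabla:M(F)\to M(F^-)$ is $\Rad(F)$, and $K(\Rad(F))=K^{\max}(F)$. In particular $I(F)\cong\Soc(F^-)$ and $\nabla^2=0$.
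\end{thm}
\begin{proof}
Let $F\in\PP\setminus\{\C\}$. Then $K^{\max}(F)$ is proper, as $A\neq0$. Also $K^{\min}(F^-)\neq0$, as $B$ vanishes only for $\dt^{-2}$. We claim that the image of $K(\nabla)$ is $K^{\min}(F^-)$. The image is nonzero, so it contains $K^{\min}(F^-)$ by Proposition \ref{stable}. For $\nabla_3$ and $\nabla_5$ it is isomorphic to the simple reduced module $[F\langle-1\rangle]$, and the claim follows. For $\nabla_1$, the preimage of $K^{\min}(F^-)$ is stable and contains $S_+\otimes F$ by \eqref{KP}. Since $P\neq0$, it is not contained in $K^{\max}(F)$, so it is all of $S\otimes F$.

If $L$ is a nonzero submodule of $M(F^-)$, then $K(L)\supset K^{\min}(F^-)$, so $\Ima\nabla/(L\cap\Ima\nabla)$ is trivial. It is also a quotient of $M(F)$, hence zero. Thus $\Ima\nabla$ is the smallest nonzero submodule of $M(F^-)$. It is irreducible, so $\Ker\nabla=\Rad(F)$. It is proper, because $\nabla$ has positive degree, so $M(F^-)$ is degenerate and $\nabla^2=0$. Finally $K(\Rad(F))$ is a maximal proper stable subspace, so it is $K^{\max}(F)$. The remaining Verma modules are irreducible by Proposition \ref{stable}.
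\end{proof}

We record from the proof that
\begin{equation}\label{small}
K(I(F))\cong[F\langle-1\rangle]\qquad\text{if $F$ is irreducible, $JF=0$ and $F\neq\C$.}
\end{equation}
There is one further family of morphisms.

\begin{prop}\label{nabla2}
Let $F$ be irreducible with $JF=0$ and $z=-2$. Then $A$ and $B$ are idempotent. There is a nonzero morphism $\nabla_2:M(F)\to M(F\otimes\dt^{-1})$ of degree $2$ such that $K(\nabla_2)$ is $1-B$ on $S_+\otimes F$ and $A$ on $S_-\otimes F$.
\end{prop}
\begin{proof}
We have $Av=\sum_ix_i^*\otimes y_i\pi(v)$ and $(B-1)(x_i\otimes f)=\sum_kx_k\otimes\partial_ky_if$. Now $\sum\partial_iy_i=1$ on $F\langle-1\rangle$ and $\sum y_k\partial_k=-1$ on $F\langle1\rangle$, so $A^2=A$ and $B^2=B$. The corresponding operators for $F\otimes\dt^{-1}$ are $A-1$ and $B-1$. Let $\Phi=(1-B)\oplus A$. By \eqref{T}, both $\Phi T_{ij}$ and $T_{ij}\Phi$ send $v\in S_-\otimes F$ to $\sum_kx_k\otimes\partial_ky_iy_j\pi(v)$. By \eqref{TB}, both vanish on $S_+\otimes F$, since $JF=0$ and $J'(F\otimes\dt^{-1})=0$. We conclude by Proposition \ref{functor}(3).
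\end{proof}

\section{Homology}
By Theorem \ref{complexes}, each $M(F)$ with $F\in\PP$ lies in exactly one maximal complex of maps $\nabla$. We complete the complexes with zero after $M(\C)$ and before $M(\dt^{-2})$, and we denote by $H(F)$ the homology at $M(F)$. Since $\C^+=\bigwedge^2V$ and $M(\dt^{-2})$ is irreducible, we have
\[
H(\C)=\C,\qquad H(\dt^{-2})=0,\qquad H(F)=\Rad(F)/\Soc(F)\ \text{ otherwise}.
\]
In Lemmas \ref{reducedH}--\ref{singular} we assume that $F\in\PP\setminus\{\C,\dt^{-2}\}$ has parameters $a,b$. We begin with the homology modulo trivial modules.

\begin{lem}\label{reducedH}
We have $K(H(F))=W_+(F)\oplus W_-(F)$, where the $T_{ij}$ vanish on $W_-(F)$ and map $W_+(F)$ to $W_-(F)$ by \eqref{T}. The nontrivial irreducible subquotients of $H(F)$ are the modules $I(W\langle1\rangle)$, where $W$ runs over the irreducible subquotients of $W_\pm(F)$ and $W\langle1\rangle$ is replaced by $V$ if $W=\dt^{-1}$.
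\end{lem}
\begin{proof}
By Theorem \ref{complexes} and \eqref{KP},
\[
K(H(F))=\Ker P/\Ima B\ \oplus\ \Ker A/P(S_+\otimes F[1]).
\]
We shall use twice that a tensor with three indices vanishes if it is symmetric in one pair of indices and skew-symmetric in another. Let $(k,l,m,n)$ run over the even permutations of $(1,2,3,4)$.

Let $v\in S_+\otimes F$ and $u=Pv$. Lemma \ref{key}, \eqref{T} and \eqref{TP} give
\[
\widetilde\Delta^{ij}_{kl}v\equiv x_m\otimes q_{ij}u_n-x_n\otimes q_{ij}u_m\pmod{\Ima B}.
\]
So $u=0$ implies $Jv\subset\Ima B$. Conversely, suppose that $Jv\subset\Ima B$. Applying $P$, which kills $\Ima B$, we get $\tilde p_{mr}q_{ij}u_n=\tilde p_{nr}q_{ij}u_m$ for all indices. This expression is skew-symmetric in $m,r$, so it vanishes. Lemma \ref{shifts}(1) now gives $u=0$. Thus $\Ker P/\Ima B=W_+(F)$.

For $v\in\Ker A$ the same formulas give
\[
\widetilde\Delta^{ij}_{kl}v=P(x_m\otimes q_{ij}v_n-x_n\otimes q_{ij}v_m).
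\]
So $J\Ker A\subset P(S_+\otimes F[1])$. Take $v=P(x_r\otimes g)$ with $g\in F[1]$. We find that the class of $P(x_m\otimes q_{ij}\tilde p_{rn}g)$ modulo $J\Ker A$ is symmetric in $m,n$. It is skew-symmetric in $r,n$, so it vanishes. The elements $q_{ij}\tilde p_{rn}g$ span $F[1]$, and therefore $J\Ker A=P(S_+\otimes F[1])$.

The operators $T_{ij}$ vanish on $W_-(F)$ because $T_{ij}(\Ker A)\subset\Ima B$. Hence the simple subquotients of $K(H(F))$ are the $[W]$ with $W$ as in the statement. These $W$ are killed by $J$, and the last claim follows from \eqref{small} and Proposition \ref{functor}.
\end{proof}

It remains to find the trivial subquotients.

\begin{lem}\label{casimir}
If $H(F)$ has a nonzero trivial subquotient, then $\{a,b\}=\{3-d,2-d\}$ for an integer $d\geq1$, and this subquotient lies in degree $d$.
\end{lem}
\begin{proof}
The quadratic Casimir element of $\mathfrak{osp}(6|2)$ commutes with $\U$. On vectors killed by $\g_{>0}$ it acts as a nonzero multiple of the Casimir element of $\slq$ plus a polynomial in $z$. Let $G\in\PP$ have parameters $a',b'$. By Lemma \ref{parameters}(1), after rescaling, the element acts on $M(G)$ as the scalar $(a'-b')^2+h(a'+b')$, where the polynomial $h$ does not depend on $G$. This scalar is zero on $M(\C)$, and it is constant along a complex. The complex ending at $M(\C)$ consists of the modules with highest weights $(k,k,0,0)$, $k\geq0$, whose parameters are $k+3,k+2$. Hence $h=-1$.

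Thus a trivial subquotient forces $(a-b)^2=1$. It lies in the degree $d\geq1$ where $z=0$, so $a+b=5-2d$.
\end{proof}

\begin{lem}\label{regular}
Let $\{a,b\}=\{3-d,2-d\}$ with $d\geq4$. Then $H(F)$ is trivial. If $d=4$, then $H(F)\cong H_1(\slq,F)$. If $d\geq5$, then $H(F)=0$, except that $H(\bigwedge^2V^*\otimes\dt^{-2})\cong\C$.
\end{lem}
\begin{proof}
By Lemmas \ref{parameters}(3) and \ref{reducedH}, $H(F)$ is trivial, so it is concentrated in degree $d$. Write $L=\Rad(F)$. As $I(F)$ is torsion-free, $L\cap\theta M(F)=\theta L$ and $L=\{v\mid\theta v\in\Soc(F)\}$. We also recall that $\U_{n+2}=\theta\U_n$ for $n\geq5$.

Let $d\geq5$. Then $J'F\neq0$ by Lemma \ref{parameters}(1), so the map into $M(F)$ is $\nabla_1$. The map $\theta^{-1}\nabla_1:\U_{d+1}\otimes F^+\to L_d$ is surjective. It induces a surjection of $\slq$-modules
\[
{\textstyle\bigwedge^{d+1}}\g_{-1}\otimes F^+\longrightarrow H(F),
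\]
which is bijective if $\nabla_1$ is injective. Therefore $H(F)=0$ unless $d=5$ and $\dim F^+=1$. In that case $F^+=\dt^{-2}$ and $F=\bigwedge^2V^*\otimes\dt^{-2}$, the map $\nabla_1$ is injective, and $H(F)\cong\C$.

Let $d=4$. The only finite-dimensional irreducible module with this central character is $\dt^{-2}$, so $F$ and $F^+$ are infinite-dimensional. The space $\Soc(F)_4$ is a quotient of the tensor product of $F^+$ with a finite-dimensional module, so it has no $\slq$-coinvariants. Hence $H(F)=H_0(\slq,L_4)$. Next, $L/\theta L$ is a nonzero $\bigwedge\g_{-1}$-submodule of $\bigwedge\g_{-1}\otimes F$, so it meets $\bigwedge^6\g_{-1}\otimes F\cong F$, and thus contains it. We obtain an exact sequence of $\slq$-modules
\[
0\longrightarrow L_4\xrightarrow{\ \theta\ }L_6\longrightarrow F\longrightarrow0,
\]
and it is enough to prove that $H_*(\slq,L_6)=0$.

Since $\theta:L_n\to L_{n+2}$ is bijective for $n\geq5$, we have
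\[
L_5\oplus L_6\cong L/(\theta-1)L\cong S^*\otimes K(L),\qquad K(L)=\Ima B\oplus\Ker A .
\]
The Casimir element $\frac34z^2+3z-2\Omega$ of $\slq$ equals $\frac{15}4$ on $S$. By Lemma \ref{parameters}(3) it equals $\frac{15}4+2B$ on $\Ima B$ and $-\frac14$ on $\Ker A$. Moreover $B(B+2)(B+3)=0$, so $B$ is invertible on $\Ima B$. Thus the Casimir element minus $\frac{15}4$ is zero on $S$ and invertible on $K(L)$, and $H_*(\slq,S^*\otimes K(L))=\mathrm{Tor}_*^{U(\slq)}(S^*,K(L))$ vanishes.
\end{proof}

\begin{lem}\label{singular}
Let $\{a,b\}=\{3-d,2-d\}$ with $d\in\{1,2,3\}$. Then
\[
H(F)^\g\cong H^1(\slq,\Soc(F)_d),\qquad H(F)/\g H(F)\cong H_1(\slq,I(F)_d).
\]
\end{lem}
\begin{proof}
We use Kostant's theorem \cite{Kos}: if $F$ has central character $l$ and $E$ is finite-dimensional, then every irreducible subquotient of $E\otimes F$ has central character $l+\nu$ for some weight $\nu$ of $E$. Put $\|l\|^2=\sum(l_i-\bar l)^2$, where $\bar l$ is the mean of the $l_i$. In our three cases $\|l\|\le\sqrt2$, and the weights of $\U$ have norm at most $\sqrt3$. The central characters of the $\slq$-constituents of $\g_{\pm1}$ and $\g_{\pm1}^*$ have norm $\sqrt{10}$ or $\sqrt{14}$. Since $\sqrt2+\sqrt3<\sqrt{10}$, none of these constituents is an $\slq$-subquotient of $M(F)$.

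Consequently every $\slq$-invariant vector of $(M(F)/\Soc(F))_d$ is killed by $\g_{\pm1}$. So is every $\slq$-invariant functional on $\Rad(F)_d$, extended by zero to $\Rad(F)$. Both are killed by $z$, hence they are $\g$-invariant. As $I(F)$ and $\Soc(F)$ are irreducible and nontrivial, we obtain
\[
H(F)^\g=H^0(\slq,(M(F)/\Soc(F))_d),\qquad H(F)/\g H(F)=H_0(\slq,\Rad(F)_d).
\]
The central character of $F$ has a repeated entry, so it is not that of a finite-dimensional module. Hence $\U_d\otimes F$ has zero $\slq$-homology and cohomology, and the long exact sequences give the result.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $F\in\PP$ have parameters $a,b$. Up to exchanging $a$ and $b$, one of the following cases occurs.
\begin{enumerate}
\item $a,b\notin\{0,1\}$. Then $\g$ acts trivially on $H(F)$, and
\[
H(F)\cong
\begin{cases}
\C&\text{if }F=\C\text{ or }F=\bigwedge^2V^*\otimes\dt^{-2},\\
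H_1(\slq,F)&\text{if }\{a,b\}=\{-1,-2\},\\
0&\text{otherwise.}
\end{cases}
\]
\item $a\in\{0,1\}$ and $b\neq a\pm1$. Put $W=W_+(F)$ if $a=1$ and $W=W_-(F)$ if $a=0$. Then $H(F)$ is the unique module in $\M$ that has no nonzero trivial subquotient and has reduced module $[W]$. Its lattice of submodules is isomorphic to that of the $\glq$-module $W$. If moreover $b\neq a\pm2$, then, with $N=\D\otimes_{\D_0}W$,
\[
H(F)\cong\Ima\big(\nabla_3:M(N_1)\to M(N_{-1}\otimes\dt^{-1})\big).
\]
\item $\{a,b\}=\{3-d,2-d\}$ with $d\in\{1,2,3\}$. Then $K(H(F))=W_+(F)\oplus W_-(F)$ and
\[
H(F)^\g\cong H^1(\slq,\Soc(F)_d),\qquad H(F)/\g H(F)\cong H_1(\slq,I(F)_d).
\]
In particular $H(F)=0$ if and only if $W_+(F)$, $W_-(F)$ and $H^1(\slq,\Soc(F)_d)$ vanish.
\end{enumerate}
In cases (2) and (3) the nontrivial irreducible subquotients of $H(F)$ are those listed in Lemma \ref{reducedH}.
\end{thm}
\begin{proof}
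The modules $\C$ and $\dt^{-2}$ fall under (1), and they agree with the formula because $H_1(\slq,\C)=0$. For the other modules, (1) follows from Lemmas \ref{parameters}(3), \ref{reducedH}, \ref{casimir} and \ref{regular}. Part (3) follows from Lemmas \ref{reducedH} and \ref{singular}.

In case (2), Lemmas \ref{parameters}(3) and \ref{reducedH} give $K(H(F))=[W]$, and Lemma \ref{casimir} excludes trivial subquotients. Uniqueness and the claim on submodules then follow from Proposition \ref{functor}. The element $z$ acts on $W$ as $\mu=b-a-2$. If $b\neq a\pm2$, then $\mu\neq0,-1,-4$. On $N_0=W$ we have $\sum\partial_iy_i=\mu+4$ and $\sum y_i\partial_i=\mu$, so $\pi$ is surjective and $\iota$ is injective. Since $z=\mu+1\neq0$ on $N_1$, the module $M(N_1)$ has no nonzero trivial quotient. Thus \eqref{nabla3} is defined, and its image has reduced module $[W]$ and no nonzero trivial submodule or quotient. By Proposition \ref{functor}(3) it is isomorphic to $H(F)$.
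\end{proof}

The homology determines all the morphisms.

\begin{thm}\label{morphisms}
Every morphism of positive degree between two Verma modules is, up to isomorphisms of the inducing modules, a scalar multiple of one of the maps $\nabla$ or of one of the maps $\nabla_2$.
\end{thm}
\begin{proof}
Let $\phi:M(G)\to M(F)$ be nonzero of positive degree. Then $M(F)$ is degenerate and $\Soc(F)\subset\Ima\phi\subset\Rad(F)$. If $\Ima\phi=\Soc(F)$, then $G\cong F^+$, and $\phi$ is a multiple of $\nabla$ by Schur's lemma.

Suppose that $\Ima\phi\neq\Soc(F)$. Then $F\neq\C$ and $M(G)$ is degenerate. If $\phi$ were injective, the socles would give $G^+\cong F^+$ and $G\cong F$, which is impossible in positive degree. So $\phi$ kills $\Soc(G)$, and $G\neq\C$ because $M(F)$ is torsion-free. It follows that $I(G)$ is a nontrivial subquotient of $H(F)$, and that $I(F^+)$ is a nontrivial subquotient of $H(G)$. By Lemma \ref{reducedH}, $JG=0$ and $JF^+=0$, whence $J'F=0$. By Lemma \ref{parameters}, the parameters of $G$ are $\{2,0\}$ or $\{2,1\}$, and those of $F$ are $\{1,-1\}$ or $\{0,-1\}$. The eigenvalues of $z$ on $G$ and $F$ differ by $2\deg\phi$, which leaves two possibilities.

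If the parameters are $\{2,0\}$ and $\{1,-1\}$, then $\phi$ has degree one, so $\phi(1\otimes g)=\sum_{k<l}w_{kl}\otimes\phi_{kl}(g)$. Since $W_+(G)=0$ and $JG=0$, we have $K_+^{\min}(G)=K_+^{\max}(G)=S_+\otimes G$, so $K(\phi)$ kills $S_+\otimes G$. The $w_{kl}$, $k<l$, act on $S_+$ by linearly independent maps, hence $\phi=0$, a contradiction.

If the parameters are $\{2,1\}$ and $\{0,-1\}$, then $\phi$ has degree two and $F=W\otimes\dt^{-1}$, where both $G$ and $W$ satisfy the hypotheses of Proposition \ref{nabla2}. The proof of that proposition gives $K_-^{\max}(F)\cong W\langle-1\rangle$ as $\slq$-modules. Since $W_-(G)=0$, the map $K(\phi)$ kills $K_-^{\max}(G)$, and it induces
\[
G\langle-1\rangle\cong(S_-\otimes G)/K_-^{\max}(G)\longrightarrow W\langle-1\rangle .
\]
This map determines $\phi$, because no proper stable subspace contains $S_-\otimes G$. So it is an isomorphism, $G\cong W$, and $\phi$ is a multiple of $\nabla_2$ by Schur's lemma.
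\end{proof}

\begin{rem}
The maps $\nabla_2$ also lie in complexes
\[
\cdots\xrightarrow{\nabla}M(F)\xrightarrow{\nabla_2}M(G)\xrightarrow{\nabla}\cdots,\qquad G=F\otimes\dt^{-1}.
\]
Indeed $W_-(F)=W_+(G)=0$, so Proposition \ref{nabla2} shows that $K(\nabla_2)$ has kernel $K^{\min}(F)$ and image $K^{\max}(G)$. The image of $\nabla_2$ has no nonzero trivial submodule or quotient. Therefore the homology at these two terms is $H(F)^\g\cong H^1(\slq,F^+)$ and $H(G)/\g H(G)\cong H_1(\slq,I(G)_3)$.
\end{rem}

\begin{cor}
The complexes of finite Verma modules of \cite{BKL} are exact in all three quadrants, with two exceptions: the origin of quadrant \textbf{\upshape A} and the point $(n_2,n_3)=(1,0)$ of quadrant \textbf{\upshape C}, where the homology is $\C$.
\end{cor}
\begin{proof}
The central character of a finite-dimensional irreducible module has four distinct entries, so $a,b\notin\{0,1\}$. In particular $\nabla_2$ does not occur, and by Theorem \ref{morphisms} the maps of \cite{BKL} are the maps $\nabla$, up to scalars. We conclude by Theorem \ref{main}(1), Whitehead's lemma and Remark \ref{quadrants}.
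\end{proof}

Finally we show that none of the parameters singled out by Theorem \ref{main} can be dropped.

\begin{prop}\label{sharp}
There is $F\in\PP$ with parameters $a,b$ and $H(F)\neq0$ if and only if $\{a,b\}$ meets $\{0,1\}$ or is one of $\{3,2\}$, $\{-1,-2\}$, $\{-2,-3\}$. If $\{a,b\}$ meets $\{0,1\}$, one can choose a highest weight module $F$ for which $H(F)$ is not trivial. For $\{a,b\}=\{-1,-2\}$ the dimension of $H(F)$, and hence the length of $M(F)$, is unbounded.
\end{prop}
\begin{proof}
Necessity and the cases $\{3,2\}$, $\{-2,-3\}$ are contained in Theorem \ref{main}(1).

Let $F$ be irreducible of highest weight $(-2,b-2,0,0)$, with highest weight vector $f$. Then $E_{i3}f=E_{i4}f=0$ for all $i$. So $\g_1$ kills $w_{12}\otimes f$, and $F\in\PP$, with parameters $1,b$. Moreover $\Delta^{ij}_{kl}f=0$ for $k,l\geq2$, so $x_1\otimes f\in K_+^{\max}(F)$ by \eqref{TB}. This vector spans its weight space and is killed by $B$, so it is not in $\Ima B$. Hence $W_+(F)\neq0$.

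Let $F$ be irreducible of highest weight $(-2,-2,b-1,0)$, with highest weight vector $f$, and let $f^*$ be the projection onto $\C f$ along the other weight spaces. Then $f^*\circ E''_{ik}=0$ for $k=1,2$ and all $i$. The second expansion of the minors gives $f^*(J_3F)=0$, so $F\in\PP$, with parameters $0,b$. It also gives $f^*\circ\Gamma^{ij}_{kl}=0$ for $k,l\le3$. By \eqref{TB}, $f^*(v_4)=0$ for every $v\in K_-^{\min}(F)$. Since $x_4^*\otimes f\in\Ker A$, we get $W_-(F)\neq0$.

For the last claim we use the Riemann--Hilbert correspondence and the fact that global sections give an equivalence between $D$-modules on $\mathbb P^3$ and modules over its ring of global differential operators \cite{HTT}. This ring is $\D_0/(z+4)$, with the $\partial_i$ as homogeneous coordinates. Let $O$ be the complement of $n\geq3$ planes through a common line. It is homotopy equivalent to a sphere with $n$ punctures. Let $\mathcal L$ be a rank one local system on $O$ with nontrivial monodromy around each plane, and let $\mathcal F$ be the simple $D$-module corresponding to its intersection complex. By duality,
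\[
\Ext^1_D(\mathcal F,\mathcal O_{\mathbb P^3})\cong IH^1(\mathbb P^3,\mathcal L^\vee)\cong H^1(O,\mathcal L^\vee)\cong\C^{n-2}.
\]
The middle isomorphism holds because the cone of the map from the unshifted intersection complex to the derived direct image of $\mathcal L^\vee$ is supported on the common line, in degrees at least $2$. The module $F=H^0(\mathbb P^3,\mathcal F)\otimes\dt^{-1}$ is irreducible, with $J'F=0$ and $z=-8$, so its parameters are $-1,-2$. The space above embeds in $\Ext^1_{\slq}(F,\C)=H_1(\slq,F)^*$. By Theorem \ref{main}(1), $\dim H(F)\geq n-2$.
\end{proof}

\end{document}
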